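\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\R{\mathbb R} \def\E{\mathbb E} \def\P{\mathbb P} \def\W{\mathbb W}
\def\L{\mathscr L} \def\F{\mathscr F} \def\B{\mathscr B}
\def\d{\mathrm d} \def\e{\mathrm e} \def\<{\langle} \def\>{\rangle}
\def\ff{\frac} \def\nn{\nabla} \def\si{\sigma} \def\kk{\kappa}
\def\vv{\varepsilon} \def\DD{\Delta}
\def\op{\mathrm{op}} \def\HS{\mathrm{HS}} \def\Leb{\mathrm{Leb}}

\begin{document}

\title[Optimal dimension dependence of sampling algorithms]
{Optimal Dimension Dependence of Sampling Algorithms for SDEs with H\"older Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

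\begin{abstract}
Let $\mu$ be the invariant probability measure of the stochastic differential equation
$$\d X_t=b(X_t)\d t+\si\d B_t$$
on $\R^d$, where $\si$ is invertible and $b$ is partially dissipative, uniformly locally H\"older continuous, and not assumed to be a gradient. We determine how many evaluations of $b$ are needed to sample from $\mu$ with error $\vv$ in total variation or in the Wasserstein distance $\W_p$, $p\in(0,1]$. For $d^{-1/6}\le\vv\le\ff1{10}$ the answer is
$$d^{\ff14}\vv^{-\ff12}$$
up to powers of $\log d$, for every H\"older exponent. The upper bound is attained by an explicit unadjusted scheme, which also allows $b$ to have bounded jumps. It rests on a dimension-free sector condition for non-reversible diffusions. The lower bound applies to all randomized adaptive algorithms, and already holds for small smooth perturbations of the Ornstein--Uhlenbeck drift.
\end{abstract}

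\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $B_t$ be a $d$-dimensional Brownian motion, $b:\R^d\to\R^d$ a Borel map and $\si$ an invertible $d\times d$ matrix. This paper concerns the stochastic differential equation (SDE)
\begin{equation}\label{SDE}
\d X_t=b(X_t)\d t+\si\d B_t,\qquad t\ge0,
\end{equation}
under dissipation conditions which give it a unique invariant probability measure $\mu$. For a general drift there is no formula for $\mu$, even up to normalization, and one samples from it by evaluating $b$. The usual method is the Euler--Maruyama scheme, known in this context as the unadjusted Langevin algorithm (ULA).

In fixed dimension, discretization error is not a real obstacle: elliptic diffusions with bounded regular coefficients can even be simulated exactly at finite expected cost \cite{BJL}. In statistics and machine learning, however, $d$ is large. We therefore ask how the cost of the \emph{best possible} algorithm grows with $d$. By an \emph{algorithm with $n$ evaluations} we mean any procedure which chooses points $x_1,\dots,x_n$ one after another, observes $b(x_1),\dots,b(x_n)$, and returns $Y\in\R^d$. Each point, and the output, is a measurable function of a random seed and of the values observed before. The matrix $\si$ is known, and other computations are free.

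The error is $\W_p(\L(Y),\mu)$. Here $\L(Y)$ is the law of $Y$, and
$$\W_p(\nu_1,\nu_2):=\inf\Big\{\big(\E[1_{\{\xi_1\ne\xi_2\}}|\xi_1-\xi_2|^p]\big)^{\ff1{p\vee1}}:\ \L(\xi_i)=\nu_i\Big\},\qquad p\ge0,$$
so that $\W_0$ is the total variation distance with values in $[0,1]$.

We first recall what is known, omitting logarithmic factors. Li, Wang and Xu \cite{LWX} studied ULA for partially dissipative $b\in C^\alpha$, relaxing the smoothness needed in \cite{DM,PP}. After $n$ steps, their bound on $\W_0+\W_1$ is $d^{1/2}n^{-\alpha/2}$ for $\alpha\in(0,1]$ and $d^{3/2}n^{-\alpha/2}$ for $\alpha\in(1,2]$. At fixed accuracy this means $d^{1/\alpha}$ and $d^{3/\alpha}$ evaluations, respectively.

For $b=-\nn V$ with $V$ strongly convex and $\nn^2V$ bounded, $d^{1/2}\vv^{-1}$ evaluations suffice in $\W_2$, both for the randomized midpoint discretization of \eqref{SDE} \cite{HBE} and for ULA itself \cite{PeW}. Smaller powers of $d$ have been reached through the kinetic Langevin equation. Examples are $d^{1/3}$ in Shen and Lee \cite{SL}, and $d^{1/5}$ under an additional smoothness assumption in Chen, Chewi, Rakhlin and Zhang \cite{CCRZ}. This route requires $b$ to be a gradient. As for lower bounds, those of \cite{CDLLN} for well-conditioned log-concave targets are logarithmic in $d$, and that of \cite{CLW} concerns the pathwise error rather than the law of the output. For general Lipschitz dissipative drifts, we know of no earlier upper bound below $d^{1/2}$ and no earlier lower bound which is a power of $d$.

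Our results can be summarized as follows.
\begin{itemize}
\item[1.] For partially dissipative $b$ with $|b(x)-b(y)|\le K_1(1+|x-y|)$, Theorem \ref{T1} gives an explicit scheme whose error after $n\ge d^{1/4}$ evaluations is, up to logarithms,
$$\W_0(\L(Y),\mu)+\W_1(\L(Y),\mu)\le O\big(d^{\ff12}n^{-2}+n^{-\ff12}\big).$$
This covers every $\alpha\in(0,2]$ in the setting of \cite{LWX}. The first term dominates for $n\le d^{1/3}$. If $b$ is Lipschitz and uniformly dissipative, the second term is absent and $\W_2$ is covered as well.
\item[2.] By Theorem \ref{T2}, for $d^{1/4}\le n\le d^{1/3}$ no algorithm has a worst-case error smaller than $d^{1/2}n^{-2}$, again up to logarithms. This remains so for uniformly dissipative drifts with any fixed number of derivatives bounded in operator norm.
\end{itemize}
The optimal cost is thus $d^{1/4}\vv^{-1/2}$ for $d^{-1/6}\le\vv\le\ff1{10}$, and it does not depend on the regularity of the drift (Corollary \ref{C}). We do not determine the optimal cost for $\vv<d^{-1/6}$, and our lower bound says nothing about the subclass of gradient drifts.

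We now describe the proofs. The exponent $\ff14$ cannot be reached by following $\L(X_t)$ for all $t$, because sampling from $\L(X_1)$ may already need $d^{1/3}$ evaluations (Example 3.1). Stationarity has to be used, and it enters through Lemma \ref{sector}: the semigroup of a uniformly dissipative Lipschitz drift is holomorphic, in $L^2$ of its invariant measure, on a sector which does not depend on $d$. We deduce that near equilibrium the mean of the drift along a Brownian bridge is close to a piecewise polynomial in time, although the drift is only Lipschitz. A quadrature with few nodes then reproduces the mean of the integrated drift given the Brownian increment. The remaining quadrature error is not small enough pathwise, but it changes the law only at second order (Lemma \ref{gauss}). Kirszbraun's theorem reduces H\"older drifts to Lipschitz ones plus a bounded term. For the lower bound we hide a rapidly varying Gaussian field in a random subspace. The diffusion averages this field better than any algorithm with few evaluations can. The output then has too much variance in that subspace, and the algorithm cannot compensate because it does not know the subspace.

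Several ingredients come from earlier work. Unbiased random quadratures which are exact on polynomials are classical, see \cite{Ha}. Random evaluation times and polynomial interpolation were used for sampling in \cite{SL} and \cite{LSV}. That Gaussian noise can absorb a centred error is exploited in \cite{KN,PaW}. We separate mean and mean-square local errors as in Milstein's theorem \cite{MT}, and sum them by the domino decomposition of \cite{PP,LWX}. For linear drifts, dimension-free analyticity is known, see \cite{MN}. The lower bound uses an inequality of Vyb\'iral \cite{Vy}.

Section 2 contains the algorithm and the upper bound, and Section 3 the lower bound. We write $\|\cdot\|_{\op}$ and $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms, $A:A'={\rm tr}(A^*A')$, and $(\nn b)_{ij}=\partial_jb_i$. Further, $[f]_1$ is the Lipschitz constant of $f$, $\|\xi\|_2=(\E|\xi|^2)^{1/2}$, and $\gamma_d$ is the standard Gaussian measure on $\R^d$. The value of a constant $c>0$ may change from line to line, but never depends on $d$.

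\section{$\W_p$-upper bound: partial dissipation case}

\subsection{Main result and an example}

We work under one of the following assumptions.
\begin{enumerate}
\item[$(A1)$] There are $K_1,K_2>0$ such that $\|\si\|_{\op}\vee\|\si^{-1}\|_{\op}\le K_1$, $|b(0)|\le K_1\sqrt d$, and for all $x,y\in\R^d$,
$$|b(x)-b(y)|\le K_1(1+|x-y|),\qquad \<b(x)-b(y),x-y\>\le K_1-K_2|x-y|^2.$$
\item[$(A2)$] In addition to $(A1)$, for all $x,y\in\R^d$,
$$|b(x)-b(y)|\le K_1|x-y|,\qquad \<b(x)-b(y),x-y\>\le-K_2|x-y|^2.$$
\end{enumerate}
The bound on $b(0)$ normalizes the starting point, which will be $0$. Apart from it, $(A1)$ is implied by the assumption of the same name in \cite{LWX} for any $\alpha\in(0,2]$, after doubling $K_1$. Weak well-posedness of \eqref{SDE}, and the existence and uniqueness of $\mu$, follow from Lemmas \ref{split} and \ref{grad}. We denote the solution starting from $x$ by $X_t^x$, and its transition kernel by $P_t$.

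To define the algorithm, fix a step size $h\in(0,\ff14]$ and put
$$\ell:=\lceil3\log_2(1/h)\rceil,\qquad N:=\lceil\ell^2/h\rceil.$$
Partition $[0,1]$ into the two end intervals of length $2^{-\ell}$ and the intervals obtained by cutting each of $[2^{-j-1},2^{-j}]$ and $[1-2^{-j},1-2^{-j-1}]$, $1\le j<\ell$, into $\ell$ equal parts. Common endpoints are assigned to either neighbour. A \emph{piecewise polynomial} is a function which is a polynomial of degree at most $\ell$ on each of these intervals. Let $If$ be the piecewise polynomial which interpolates $f$ at the $\ell+1$ Chebyshev nodes of each interval. With $U$ uniform on $[0,1]$, define a random signed measure $\rho$ by
$$\int f\,\d\rho:=\int_0^1If(u)\,\d u+f(U)-If(U).$$
It has $O(\ell^3)$ atoms. The Lebesgue constant of the Chebyshev nodes is at most $1+\ff2\pi\log(\ell+1)$, and $\ell\ge6$. Hence, for bounded Borel $f$ and piecewise polynomial $q$,
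\begin{equation}\label{rho}
|\rho|([0,1])\le\ell,\qquad \E\int f\,\d\rho=\int_0^1f(u)\,\d u,\qquad \int q\,\d\rho=\int_0^1q(u)\,\d u.
\end{equation}
For $t\in(0,h]$ we introduce the following Markov kernels.
\begin{enumerate}
\item[(a)] $E_t(x,\cdot)$ is the law of the Euler step $\xi_t^x:=x+tb(x)+\si B_t$. With $\rho$ independent of $B$, $Q_t(x,\cdot)$ is the law of
$$x+\si B_t+t\int b(\xi^x_{tu})\,\rho(\d u).$$
\item[(b)] $R_t:=Q_{t/2}Q_{t/4}\cdots Q_{t/2^\ell}E_{t/2^\ell}$. We run these steps from $x$ using independent copies of $\rho$ and consecutive pieces of $(B_s)_{s\le t}$, and call the result $\zeta_t^x$. So $\zeta_t^x$ and $\xi_t^x$ are driven by the same Brownian motion.
\item[(c)] $S(x,\cdot)$ is the law of
$$\hat Y+h\{b(\zeta_V^x)-b(\xi_V^x)\},$$
where $\hat Y$ has law $Q_h(x,\cdot)$, $V$ is uniform on $(0,h]$, and $\hat Y$, $V$ and $(\zeta^x,\xi^x)$ are independent.
\end{enumerate}
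The algorithm makes $2N$ steps of $S$ from $0$, arriving at a point $Y'$, and then one step of $R_h$. Its output $Y$ satisfies
$$\L(Y')=\delta_0S^{2N},\qquad \L(Y)=\delta_0S^{2N}R_h.$$
It uses $O(\ell^6/h)$ evaluations of $b$, and does not need to know $K_1$ or $K_2$.

\begin{thm}\label{T1}
There exist $h_0,c>0$ depending only on $K_1,K_2$ such that the following holds for all $d\ge1$, $0<h\le h_0\wedge d^{-1/4}$ and $p\in[0,1]$.
\begin{enumerate}
\item[$(1)$] Under $(A1)$,
$$\W_p(\L(Y),\mu)\le c\,\ell^7\big(d^{\ff12}h^2+h^{\ff12}\big).$$
\item[$(2)$] Under $(A2)$,
$$\W_p(\L(Y),\mu)+\W_2(\L(Y'),\mu)\le c\,\ell^7d^{\ff12}h^2.$$
\end{enumerate}
In particular, up to powers of $\log(d/\vv)$, accuracy $\vv\in(0,\ff12)$ costs $d^{1/4}\vv^{-1/2}+\vv^{-2}$ evaluations under $(A1)$, and $d^{1/4}\vv^{-1/2}$ evaluations under $(A2)$.
\end{thm}

\noindent\textbf{Example 2.1.} Let $\si=I_d$, $\alpha\in[0,1)$ and
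$$b(x)=-x+A\tanh(x)+1_{\{x\ne0\}}|x|^{\alpha-1}x,$$
where $\tanh$ acts on each coordinate and $A$ is any matrix with $\|A\|_{\op}\le\ff12$. This drift is not uniformly dissipative, and in general it is not a gradient. The increments of the last term are at most $2|x-y|^\alpha$, so $(A1)$ holds with constants depending only on $\alpha$. For $\alpha=\ff12$ and fixed accuracy, the bound of \cite{LWX} asks for $O(d^2)$ evaluations. Theorem \ref{T1} asks for $d^{1/4}$ times a power of $\log d$, and it also covers the discontinuous case $\alpha=0$.

\subsection{Proof of Theorem \ref{T1}}

Throughout this subsection $(A1)$ is assumed, constants depend only on $K_1,K_2$, and $h\le h_0$. We take $h_0$ small enough for $\ell$ to be large and $\ell^2\sqrt h$ to be small compared with these constants. We begin by splitting the drift. The splitting is used only in the analysis.

\begin{lem}\label{split}
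There are constants $K,\kk,M>0$ and a smooth map $\bar b:\R^d\to\R^d$, with bounded derivatives of every positive order, such that
$$\|\nn\bar b\|_{\op}\le K,\qquad \<\bar b(x)-\bar b(y),x-y\>\le-\kk|x-y|^2,\qquad |b-\bar b|\le M.$$
Under $(A2)$ one can take $K=K_1$, $\kk=K_2$ and $M=h^2$.
\end{lem}

\begin{proof}
Let $r=1\vee\sqrt{2K_1/K_2}$ and let $\Gamma$ be a maximal $r$-separated subset of $\R^d$. For $x,y\in\Gamma$ we have $|b(x)-b(y)|\le2K_1|x-y|$ and $\<b(x)-b(y),x-y\>\le-\ff{K_2}2|x-y|^2$. So, for $s=K_2/(8K_1^2)$, the map $x\mapsto x+sb(x)$ is Lipschitz on $\Gamma$ with constant $q=(1-sK_2/2)^{1/2}<1$. By Kirszbraun's theorem it has a $q$-Lipschitz extension $F$ to $\R^d$. The map $(F(x)-x)/s$ is $2/s$-Lipschitz, is dissipative with $\kk=(1-q)/s$, and equals $b$ on $\Gamma$. It therefore differs from $b$ by at most $K_1(1+r)+2r/s$. Its convolution with a smooth probability density supported in the unit ball is the required $\bar b$. Under $(A2)$, mollify $b$ itself at scale $h^2/K_1$.
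\end{proof}

Let $\bar X^x_t$, $\bar P_t$, $\bar\mu$ and $\bar L=\ff12a:\nn^2+\bar b\cdot\nn$, where $a=\si\si^*$, be the solution, semigroup, invariant measure and generator for the drift $\bar b$. By Girsanov's theorem, \eqref{SDE} is weakly well-posed. Driving the solutions by the same Brownian motion gives
\begin{equation}\label{syn}
|\bar X_t^x-\bar X_t^y|\le\e^{-\kk t}|x-y|,\qquad |X_t^x-\bar X_t^x|\le M(t\wedge\kk^{-1}).
\end{equation}
Since $\bar L|x|^2\le cd-\kk|x|^2$, we also have
\begin{equation}\label{mom}
\bar\mu(|\cdot|^2)+\bar\mu(|\bar b|^2)\le cd.
\end{equation}
Put $\bar\xi_t^x:=x+t\bar b(x)+\si B_t$ and $\Lambda(x):=\sqrt{hd}+h|\bar b(x)|$. By Gronwall's inequality,
\begin{equation}\label{short}
\|\bar X_t^x-x\|_2\le c\Lambda(x),\qquad \|\bar X_t^x-\bar\xi_t^x\|_2\le ct\Lambda(x),\qquad t\le h.
\end{equation}

To treat all $p\in[0,1]$ together, let $\F$ be the class of Borel functions with $|f(x)-f(y)|\le1+|x-y|$, and set $\W(\nu_1,\nu_2):=\sup_{f\in\F}|\nu_1(f)-\nu_2(f)|$. Each $f\in\F$ is the sum of the $1$-Lipschitz function $\inf_y\{f(y)+|\cdot-y|\}$ and a function with values in $[0,1]$. Together with Kantorovich duality, this gives
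\begin{equation}\label{WW}
\W_p\le\W\le\W_0+\W_1,\qquad p\in[0,1].
\end{equation}
In the next lemma it is essential that the Hessian is bounded in Hilbert--Schmidt norm without any factor of $d$.

\begin{lem}\label{grad}
For $f\in\F$ and $t>0$,
\begin{equation}\label{G1}
[P_tf]_1\le c\,\e^{-t/c}(t\wedge1)^{-\ff12}.
\end{equation}
If $t\ge h$, there exists $v\in C^2(\R^d)$ such that
\begin{equation}\label{G2}
\|P_tf-v\|_\infty\le\ff{ch^3}{t\wedge1},\qquad \sup_{\R^d}\big(|\nn v|+\|\nn^2v\|_{\HS}\big)\le\ff{c\ell}{t\wedge1}.
\end{equation}
\end{lem}

\begin{proof}
(a) We start with $\bar P_t$. By \eqref{syn}, $|\nn\bar P_tg|\le\bar P_t|\nn g|$. Inserting this into
$\bar P_tg^2-(\bar P_tg)^2=\int_0^t\bar P_s|\si^*\nn\bar P_{t-s}g|^2\d s$
gives the local Poincar\'e inequalities (cf.\ \cite[Section 4.7]{BGL})
\begin{equation}\label{Poi}
K_1^{-2}t\,|\nn\bar P_tg|^2\le\bar P_tg^2-(\bar P_tg)^2\le K_1^2t\,\bar P_t|\nn g|^2.
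\end{equation}
Summing the left inequality over the components of a bounded vector-valued $G$, we get $\|\nn\bar P_tG\|_{\HS}\le K_1t^{-1/2}\|G\|_\infty$. We apply this to each term on the right of
$$\nn\bar P_tg=\bar P_t\nn g+\int_0^t\bar P_s\{(\nn\bar b)^*\nn\bar P_{t-s}g\}\,\d s.$$
Using also the semigroup property, we obtain for $t\in(0,1]$
\begin{equation}\label{bar}
|\nn\bar P_tg|\le ct^{-\ff12}\|g\|_\infty,\qquad \|\nn^2\bar P_tg\|_{\HS}\le c\min\{t^{-\ff12}[g]_1,\ t^{-1}\|g\|_\infty\}.
\end{equation}

(b) Suppose that $b-\bar b\in C_b^\infty$ with $|b-\bar b|\le M$. We use reflection coupling as in \cite{Eb,PW}. Since $a\ge K_1^{-2}I_d$, the noise can be written as $K_1^{-1}B'_t$ plus an independent part, with $B'$ a standard Brownian motion. Couple $B'$ by reflection and the other part synchronously. With $M_1=M\vee1$, the distance $r_t$ between two solutions satisfies, until it vanishes,
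$$\d r_t\le(2M_1-\kk r_t)\d t+2K_1^{-1}\d W_t$$
for a real Brownian motion $W$. Let $\psi(0)=0$ and $\psi'(r)=1+\exp\{2M_1K_1^2(4M_1/\kk-r)\}$. Then $r\le\psi(r)\le cr$ and
$$2K_1^{-2}\psi''(r)+(2M_1-\kk r)\psi'(r)\le2M_1(2-\psi'(r))-\kk r\le-\kk r/2.$$
Hence $[P_tg]_1\le c\e^{-t/c}[g]_1$. Next, Duhamel's formula reads
\begin{equation}\label{Duh}
P_tf=\bar P_\tau P_{t-\tau}f+\int_0^\tau\bar P_s\<b-\bar b,\nn P_{t-s}f\>\,\d s,\qquad 0\le\tau\le t.
\end{equation}
Taking $\tau=t$ and using \eqref{bar} and the singular Gronwall inequality, we get $[P_tg]_1\le ct^{-1/2}\|g\|_\infty$ for $t\le1$. These two bounds and the decomposition of $f\in\F$ prove \eqref{G1}.

For $t\ge h$, take $\tau=(t\wedge1)/2$, and let $v$ be the right side of \eqref{Duh} with the integral restricted to $[h^3,\tau]$. By \eqref{G1} and \eqref{bar},
$$|P_tf-v|\le ch^3\tau^{-\ff12},\qquad|\nn v|\le c\tau^{-\ff12},\qquad\|\nn^2v\|_{\HS}\le c\tau^{-1}+c\tau^{-\ff12}\int_{h^3}^\tau\ff{\d s}s.$$
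This gives \eqref{G2}.

(c) In general, replace $b-\bar b$ by its mollifications. They are bounded by $M$ and converge almost everywhere. As $\bar X_s^x$ has a density for $s>0$, the Girsanov densities with respect to the law of $\bar X^x$ converge in $L^2$. So the corresponding $P_tf$ converge pointwise, and \eqref{G1} follows. By the Arzel\`a--Ascoli theorem, a subsequence of the functions $v$ converges in $C^1_{\rm loc}$. The limit satisfies \eqref{G2} with a weak Hessian, and a sufficiently fine mollification of it has all the stated properties.
\end{proof}

By \eqref{G1}, $P_t$ is a strict contraction in $\W_1$ for large $t$, and it has a unique invariant probability measure $\mu$. Letting $t\to\infty$ in \eqref{syn} gives
\begin{equation}\label{mumu}
\W_2(\mu,\bar\mu)\le M/\kk.
\end{equation}
We come to the key lemma. Although $|\bar b|$ is typically of order $\sqrt d$, the antisymmetric part of $\bar L$ is dominated by its symmetric part uniformly in $d$.

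\begin{lem}\label{sector}
For $f,g\in C_b^\infty(\R^d)$,
\begin{equation}\label{sec}
\Big|\bar\mu(f\bar Lg)+\ff12\bar\mu(\<a\nn f,\nn g\>)\Big|\le\ff{KK_1^2}{2\kk}\,\bar\mu(|\nn f|\,|\nn g|).
\end{equation}
Consequently, there is $\theta_0=\theta_0(K_1,K_2)\in(0,\ff\pi2)$ such that $\bar P_t$ extends to a holomorphic family of contractions $\bar P_z$, $|\arg z|<\theta_0$, on $L^2(\bar\mu;\mathbb C)$.
\end{lem}

\begin{proof}
Let $\bar X_t$ be a stationary solution and $J_t=\nn\bar b(\bar X_t)$. Define $A_t$ by
$$\dot A_t=J_tA_t+A_tJ_t^*+\tfrac12(aJ_t^*-J_ta),\qquad A_0=0.$$
Then $A_t$ is antisymmetric. The propagator of $J$ from time $s$ to time $t$ has norm at most $\e^{-\kk(t-s)}$, so $\|A_t\|_{\op}\le KK_1^2/(2\kk)$. The matrix $C_t:=\ff12a+A_t$ satisfies $\dot C_t=J_tC_t+C_tJ_t^*-J_ta$.

Fix $T>0$ and define a vector field by
$$\varphi_t(x):=\E\big[(\nn\bar X^x_{T-t})^*(f\nn g)(\bar X^x_{T-t})\big],\qquad t\in[0,T].$$
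It is smooth, it is bounded together with its spatial derivatives, and $\varphi_T=f\nn g$. It solves $(\partial_t+\bar L)\varphi=-(\nn\bar b)^*\varphi$. Differentiating this equation gives
$$(\partial_t+\bar L)\nn\varphi=-(\nn\bar b)^*\nn\varphi-\nn\varphi\,\nn\bar b-\sum_k\varphi^k\nn^2\bar b_k,$$
where $\varphi^k$ are the components of $\varphi$. By It\^o's formula, the drift of $\<\bar b,\varphi_t\>(\bar X_t)$ is
$$\<\bar L\bar b,\varphi_t\>-\<J_t\bar b,\varphi_t\>+(J_ta):\nn\varphi_t=\ff12\sum_k\varphi^k_t\,a:\nn^2\bar b_k+(J_ta):\nn\varphi_t.$$
The drift of $C_t:\nn\varphi_t(\bar X_t)$ is
$$(\dot C_t-J_tC_t-C_tJ_t^*):\nn\varphi_t-\sum_k\varphi_t^k\,C_t:\nn^2\bar b_k=-(J_ta):\nn\varphi_t-\ff12\sum_k\varphi_t^k\,a:\nn^2\bar b_k,$$
because $A_t$ is antisymmetric. The two drifts cancel, so the sum of the two processes is a martingale. Comparing its expectations at times $T$ and $0$, and using $A_T:\nn^2g=0$, we obtain
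$$\bar\mu(f\bar Lg)+\ff12\bar\mu(\<a\nn f,\nn g\>)+\E\<\nn g(\bar X_T),A_T\nn f(\bar X_T)\>=\bar\mu\Big(\<\bar b,\varphi_0\>+\ff12a:\nn\varphi_0\Big).$$
The variational equations give $\|\nn\bar X^x_T\|_{\op}\le\e^{-\kk T}$ and $\|\nn^2\bar X^x_T\|_{\op}\le\kk^{-1}\e^{-\kk T}\sup\|\nn^2\bar b\|_{\op}$. So the right side tends to $0$ as $T\to\infty$, which proves \eqref{sec}.

For $f=f_1+{\rm i}f_2$ with $f_1,f_2\in C_b^\infty$, we have $-{\rm Re}\<\bar Lf,f\>_{L^2(\bar\mu)}=\ff12\bar\mu(|\si^*\nn f|^2)$. By \eqref{sec},
$$|{\rm Im}\<\bar Lf,f\>_{L^2(\bar\mu)}|=|\bar\mu(f_1\bar Lf_2-f_2\bar Lf_1)|\le-\ff{KK_1^4}\kk\,{\rm Re}\<\bar Lf,f\>_{L^2(\bar\mu)}.$$
The space $C_b^\infty$ is dense, lies in the domain of the generator and is invariant under $\bar P_t$, so it is a core. Thus $-\bar L$ is m-sectorial with vertex $0$ and half-angle $\omega=\arctan(KK_1^4/\kk)$. The semigroup of such an operator is holomorphic and contractive on $|\arg z|<\ff\pi2-\omega$, see \cite[Theorem IX.1.24]{Ka}.
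\end{proof}

For fixed $t\in(0,h]$, consider the mean of the drift along a Brownian bridge,
\begin{align*}
m_u(x,z)&:=\E\big[\bar b(\bar\xi^x_{tu})\,\big|\,B_t=\sqrt tz\big]\\
&\phantom:=\E\,\bar b\Big(x+tu\bar b(x)+\sqrt t\,\si\big(uz+\sqrt{u-u^2}\,Z\big)\Big),\qquad u\in[0,1],
\end{align*}
where $Z$ has law $\gamma_d$. We regard $m_u$ as an element of $\mathbb H:=L^2(\bar\mu\otimes\gamma_d;\mathbb C^d)$.

\begin{lem}\label{poly}
There is an $\mathbb H$-valued piecewise polynomial $q$ such that
$$\sup_{u\in[0,1]}\|m_u-q_u\|_{\mathbb H}\le cd^{\ff12}h^{\ff32}.$$
\end{lem}

\begin{proof}
By Jensen's inequality and \eqref{mom}, $\|m_u-m_{u'}\|_{\mathbb H}\le c\sqrt{d|u-u'|}$. Since $2^{-\ell}\le h^3$, a constant $q$ suffices on each end interval.

Let $u_0$ be the midpoint of any other interval of the partition. Its half-length is at most $u_0(1-u_0)/\ell$. Put $s=(u_0+u_0^2)/2$ and
$$g(y,z):=\bar b\big(y+ts\bar b(y)+\sqrt{ts}\,\si z\big),\qquad\text{so that}\quad\|g\|_{\mathbb H}\le c\sqrt d.$$
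For complex $|\theta|<1$, let $T_\theta$ be the contraction of $L^2(\gamma_d)$ which multiplies Hermite polynomials of degree $k$ by $\theta^k$. For real $\theta$, Mehler's formula gives $T_\theta\phi(z)=\E\phi(\theta z+\sqrt{1-\theta^2}Z)$. Define
$$\tilde m_u:=\big(\bar P_{t(u-s)}\otimes T_{u/\sqrt s}\big)g.$$
By Lemma \ref{sector}, $u\mapsto\tilde m_u\in\mathbb H$ is holomorphic and bounded by $c\sqrt d$ on the set where $|\arg(u-s)|<\theta_0$ and $|u|<\sqrt s$. We have $u_0-s=\ff12u_0(1-u_0)$ and $\sqrt s-u_0\ge\ff14u_0(1-u_0)$. So this set contains the disc with centre $u_0$ and radius $r_0=\ff14u_0(1-u_0)\sin\theta_0$. For $\ell\ge8/\sin\theta_0$ our interval lies within $r_0/2$ of $u_0$. There, by Cauchy's estimates, the Taylor polynomial $q$ of degree $\ell$ satisfies $\|\tilde m_u-q_u\|_{\mathbb H}\le c2^{-\ell}\sqrt d$.

It remains to compare $m_u$ and $\tilde m_u$ for real $u$ in the interval. Then $u^2<s<u$. Put $r=t(u-s)$ and $G=\sqrt t\,\si(uz+\sqrt{s-u^2}\,Z)$, with $Z$ independent of $B$. Since $u-u^2=(u-s)+(s-u^2)$,
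$$m_u(x,z)=\E\,\bar b\big(\bar\xi_r^x+ts\bar b(x)+G\big),\qquad\tilde m_u(x,z)=\E\,\bar b\big(\bar X_r^x+ts\bar b(\bar X_r^x)+G\big).$$
By \eqref{short} these differ by at most $ch\Lambda(x)$, and $\|\Lambda\|_{L^2(\bar\mu)}\le c\sqrt{hd}$ by \eqref{mom}.
\end{proof}

The next lemma shows that only conditional means need to be matched. The obvious coupling would give $\beta\sqrt d$ in place of $6\beta^2\sqrt d$.

\begin{lem}\label{gauss}
Let $(Z,W)$ have law $\gamma_d\otimes\gamma_k$, $k\ge1$. Let $F\in C^1(\R^{d+k};\R^d)$ satisfy $[F]_1\le\beta\le\ff12$, and put $\bar F(z)=\E F(z,W)$. Then
$$\W_2\big(\L(Z+F(Z,W)),\L(Z+\bar F(Z))\big)\le6\beta^2\sqrt d.$$
\end{lem}

\begin{proof}
By translation we may assume $\E F(Z,W)=0$. Put $G=F-\bar F$, $F_r=\bar F+rG$ and $Y_r=Z+F_r(Z,W)$ for $r\in[0,1]$. Then $[G]_1\le2\beta$ and $[F_r]_1\le\beta$. The Gaussian Poincar\'e inequality, applied to each component, gives $\|F_r(Z,W)\|_2\le\beta\sqrt d$. The laws of $Y_r$ solve the continuity equation with velocity $\E[G(Z,W)|Y_r=\cdot\,]$. Hence, by \cite[Theorem 8.3.1]{AGS},
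\begin{equation}\label{BB}
\begin{split}
\W_2(\L(Y_0),\L(Y_1))&\le\int_0^1\big\|\E[G(Z,W)|Y_r]\big\|_2\,\d r\\
&\le2\beta^2\sqrt d+\int_0^1\big\|\E[G(Y_r,W)|Y_r]\big\|_2\,\d r.
\end{split}
\end{equation}
For each $y$, the function $G(y,\cdot)$ is $2\beta$-Lipschitz and has mean zero under $\gamma_k$. We use Talagrand's inequality $\W_2(\nu,\gamma_k)^2\le2\,{\rm Ent}(\nu|\gamma_k)$ \cite{Ta}, where ${\rm Ent}$ is the relative entropy, and then the chain rule for entropy:
$$\big\|\E[G(Y_r,W)|Y_r]\big\|_2^2\le8\beta^2\,\E\,{\rm Ent}\big(\L(W|Y_r)\big|\gamma_k\big)\le8\beta^2\,{\rm Ent}\big(\L(Y_r,W)\big|\gamma_{d+k}\big).$$
The map $(z,w)\mapsto(z+F_r(z,w),w)$ is a diffeomorphism. By a change of variables and Gaussian integration by parts, the last entropy equals
$$\E\Big[\ff12|F_r|^2+{\rm tr}\,\nn_zF_r-\log\det(I_d+\nn_zF_r)\Big]\le\ff12\beta^2d+d\sum_{j\ge2}\ff{\beta^j}j\le\ff32\beta^2d.$$
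Substituting into \eqref{BB} gives the bound $(2+2\sqrt3)\beta^2\sqrt d$.
\end{proof}

We can now estimate the local errors
\begin{align*}
w_t(x)&:=\W_2(Q_t(x,\cdot),P_t(x,\cdot)),& \tilde w_t(x)&:=\W(R_t(x,\cdot),P_t(x,\cdot)),\\
e_1(x)&:=\Big|\int y\,(S-P_h)(x,\d y)\Big|,& e_2(x)&:=\W_2(S(x,\cdot),P_h(x,\cdot)).
\end{align*}
For a probability measure $\nu$ with finite second moment, put
$$\DD(\nu):=d^{\ff12}h^{\ff32}+M+\W_2(\nu,\bar\mu).$$
By \eqref{mom} and $[\bar b]_1\le K$,
\begin{equation}\label{LD}
h\|\Lambda\|_{L^2(\nu)}\le c\DD(\nu).
\end{equation}

\begin{lem}\label{local}
For all such $\nu$ and all $t\in(0,h]$:
\begin{enumerate}
\item[$(1)$] $\|w_t\|_{L^2(\nu)}\le c\ell^2t\,\DD(\nu)$;
\item[$(2)$] $\|\tilde w_t\|_{L^2(\nu)}\le c\ell^2h^{\ff12}\DD(\nu)$;
\item[$(3)$] $\|e_1\|_{L^2(\nu)}\le c\ell^2h^{\ff32}\DD(\nu)$ and $\|e_2\|_{L^2(\nu)}\le c\ell^2h\,\DD(\nu)$.
\end{enumerate}
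\end{lem}

\begin{proof}
(1) For a signed measure $\pi$ on $[0,1]$, let $\bar Y^\pi=x+\si B_t+t\int\bar b(\bar\xi^x_{tu})\pi(\d u)$. The variable defining $Q_t(x,\cdot)$ differs from $\bar Y^\rho$ by at most $c\ell tM$. By \eqref{syn} and \eqref{short},
$$\|X_t^x-\bar Y^{\Leb}\|_2\le tM+ct^2\Lambda(x).$$
Let $\pi$ be deterministic and finitely supported, with $|\pi|([0,1])\le\ell$. Put $Z=B_t/\sqrt t$. The vectors $B_{tu}$, $u\in{\rm supp}\,\pi$, are linear functions of norm at most $\sqrt t$ of a standard Gaussian vector $(Z,W)$. Hence
$$\bar Y^\pi=x+\sqrt t\,\si\{Z+F(Z,W)\},\qquad[F]_1\le KK_1^2\ell t\le\tfrac12.$$
Lemma \ref{gauss} gives
$$\W_2\Big(\L(\bar Y^\pi),\ \L\Big(x+\sqrt t\,\si Z+t\int m_u(x,Z)\pi(\d u)\Big)\Big)\le c\ell^2t^{\ff52}\sqrt d.$$
This applies to each realization of $\rho$, and it extends to $\pi=\Leb$ through Riemann sums. By the triangle inequality and the convexity of $\W_2^2$,
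$$w_t(x)\le c\ell^2t\big\{d^{\ff12}h^{\ff32}+M+h\Lambda(x)\big\}+t\,\Theta(x),$$
where, with $\rho$ independent of $Z$,
$$\Theta(x):=\Big\|\int m_u(x,Z)(\rho-\Leb)(\d u)\Big\|_2.$$
By \eqref{rho} we may subtract from $m_u$ the piecewise polynomial of Lemma \ref{poly}. So $\|\Theta\|_{L^2(\bar\mu)}\le c\ell d^{1/2}h^{3/2}$. Moreover $[m_u(\cdot,z)]_1\le c$, so $[\Theta]_1\le c\ell$ and
$$\|\Theta\|_{L^2(\nu)}\le\|\Theta\|_{L^2(\bar\mu)}+c\ell\,\W_2(\nu,\bar\mu)\le c\ell\DD(\nu).$$
With \eqref{LD}, this proves (1).

(2) Let $t_j=2^{-j}t$, $Q^{(0)}={\rm Id}$ and $Q^{(j)}=Q_{t_1}\cdots Q_{t_j}$. By (1) and \eqref{syn}, $\DD(\nu'Q_s)\le(1+c\ell^2s)\DD(\nu')$ for any $\nu'$ and $s\le h$. So $\DD(\nu Q^{(j)})\le2\DD(\nu)$ for all $j$. We have
$$R_t-P_t=\sum_{j=1}^\ell Q^{(j-1)}(Q_{t_j}-P_{t_j})P_{t_j}+Q^{(\ell)}(E_{t_\ell}-P_{t_\ell}).$$
For $s\le h$, \eqref{syn} and \eqref{short} give $\|b(X^x_s)-b(x)\|_2\le c(M+\Lambda(x))$. Using Girsanov's theorem and Pinsker's inequality for $\W_0$, and the synchronous coupling for $\W_1$, we deduce from \eqref{WW} that
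$$\W(E_{t_\ell}(x,\cdot),P_{t_\ell}(x,\cdot))\le c\sqrt{t_\ell}\,(M+\Lambda(x))\le ch^2(M+\Lambda(x)).$$
Therefore, by \eqref{G1},
$$\tilde w_t\le c\sum_{j=1}^\ell t_j^{-\ff12}Q^{(j-1)}w_{t_j}+ch^2Q^{(\ell)}(M+\Lambda).$$
Now take $L^2(\nu)$ norms and apply Jensen's inequality, (1) and \eqref{LD}.

(3) Since $\rho$ is unbiased, $\E\hat Y=x+\int_0^h\E b(\xi_t^x)\d t=x+h\,\E b(\xi_V^x)$. So $S(x,\cdot)$ has mean $x+\int_0^hR_tb(x)\d t$, while $P_h(x,\cdot)$ has mean $x+\int_0^hP_tb(x)\d t$. As $K_1^{-1}\<b,e\>\in\F$ for each unit vector $e$, we get $e_1\le K_1\int_0^h\tilde w_t\,\d t$. The first bound follows from (2).

For the second, let $\delta_j$ be the $\|\cdot\|_2$-distance between the state after $j$ steps in the construction of $\zeta_t^x$ and the value of $\xi^x$ at the same time. Thus $\delta_0=0$. We count the final Euler step as a step of length $t_{\ell+1}:=t_\ell$ whose quadrature is the unit mass at $0$. Each quadrature has total mass one, so step $j$ changes the difference by $t_j\int\{b(y_u)-b(x)\}\rho(\d u)$, where $y_u$ are the points of the Euler path used in that step. For fixed $u$ we have $\|y_u-x\|_2\le c(\delta_{j-1}+\Lambda(x)+M)$, and $\rho$ is independent of $(y_u)$. Hence
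$$\delta_j\le\delta_{j-1}+c\ell t_j(\delta_{j-1}+\Lambda(x)+M),$$
which yields $\|\zeta_t^x-\xi_t^x\|_2\le c\ell h(\Lambda(x)+M)$. It follows that
$$e_2(x)\le w_h(x)+h\|b(\zeta_V^x)-b(\xi_V^x)\|_2\le w_h(x)+c\ell h\{M+h\Lambda(x)\}.$$
We conclude by (1) and \eqref{LD}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Put $\nu_k=\delta_0S^k$, $D_k=\W_2(\nu_k,\bar\mu)$ and
$$\eta:=d^{\ff12}h^2+Mh^{\ff12}\le c,\qquad\text{so that}\quad\DD(\nu_k)=h^{-\ff12}\eta+D_k.$$

(a) \emph{Estimate on $\W_2$.} Let $(x,x')$ be an optimal coupling of $\nu_k$ and $\bar\mu$. Given $(x,x')$, drive $X^x$, $\bar X^x$ and $\bar X^{x'}$ by one Brownian motion, and let $y$ have law $S(x,\cdot)$ and be optimally coupled with $X_h^x$. By \eqref{syn} and Lemma \ref{local}(3), the difference $G=y-\bar X_h^x$ satisfies
$$\|G\|_2\le c\ell^2h\DD(\nu_k),\qquad\big\|\E[G|x,x']\big\|_2\le Mh+c\ell^2h^{\ff32}\DD(\nu_k).$$
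Also $|\bar X_h^x-\bar X_h^{x'}-(x-x')|\le Kh|x-x'|$, and $\bar X_h^{x'}$ has law $\bar\mu$. Expanding $\|y-\bar X_h^{x'}\|_2^2$ gives
\begin{align*}
D_{k+1}^2&\le\e^{-2\kk h}D_k^2+2D_k\big\|\E[G|x,x']\big\|_2+2KhD_k\|G\|_2+\|G\|_2^2\\
&\le(1-\kk h)D_k^2+ch(M^2+\ell^4\eta^2).
\end{align*}
The second line uses Young's inequality and the smallness of $\ell^2\sqrt h$. By \eqref{mom}, $D_0\le c\sqrt d$, and $(1-\kk h)^N\le\e^{-\kk\ell^2}\le h^4$. Therefore
\begin{equation}\label{Dk}
D_k\le c(M+\ell^2\eta),\qquad\DD(\nu_k)\le ch^{-\ff12}\eta,\qquad k\ge N.
\end{equation}
Under $(A2)$ we have $M=h^2$, so \eqref{Dk} and \eqref{mumu} give the bound on $\W_2(\L(Y'),\mu)$.

(b) \emph{Error of one step.} Let $f\in\F$ and $t\ge h$, and take $v$ as in \eqref{G2}. Fix $x$, and couple $y$, $X_h^x$ and $\bar X_h^x$ as in (a). By Taylor's formula and \eqref{syn},
$$\big|v(y)-v(X_h^x)-\<\nn v(\bar X_h^x),y-X_h^x\>\big|\le\ff{c\ell}{t\wedge1}\big(|y-X_h^x|+Mh\big)|y-X_h^x|.$$
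Summing the right inequality in \eqref{Poi} over the components of $\nn v$ gives
$$\big\|\nn v(\bar X_h^x)-\E\nn v(\bar X_h^x)\big\|_2\le K_1\sqrt h\,\sup\|\nn^2v\|_{\HS}\le\ff{c\ell\sqrt h}{t\wedge1}.$$
Splitting $\nn v(\bar X_h^x)$ into its mean and its centred part, we arrive at
$$|(S-P_h)P_tf(x)|\le\ff{c\ell}{t\wedge1}\big\{h^3+e_1(x)+\sqrt h\,e_2(x)+e_2(x)^2\big\}.$$
By Lemma \ref{local}(3), \eqref{Dk} and $h^2\le\eta\le c$,
\begin{equation}\label{one}
|\nu_k(S-P_h)P_tf|\le\ff{c\ell^5h\eta}{t\wedge1},\qquad k\ge N.
\end{equation}

(c) \emph{Estimate on $\W_p$.} We apply the domino decomposition to the second half of the run only:
\begin{align*}
\nu_{2N}R_hf-\mu(f)&=\nu_{2N}(R_h-P_h)f+\sum_{j=1}^{N}\nu_{2N-j}(S-P_h)P_{jh}f\\
&\quad+(\nu_N-\mu)P_{(N+1)h}f.
\end{align*}
By Lemma \ref{local}(2) and \eqref{Dk}, the first term is at most $c\ell^2\eta$ in absolute value. By \eqref{one} and $\sum_{j=1}^Nh/(jh\wedge1)\le c\ell^2$, the sum is at most $c\ell^7\eta$. By \eqref{G1}, \eqref{mumu} and \eqref{Dk}, the last term is at most $c\e^{-\ell^2/c}(M+\ell^2\eta)\le c\eta$. Hence $\W(\L(Y),\mu)\le c\ell^7\eta$. In view of \eqref{WW}, this proves (1), and with $M=h^2$ it proves the rest of (2).
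\end{proof}

\section{$\W_p$-lower bound: uniform dissipation case}

\subsection{Main result and an example}

In this section $\si=I_d$. For $k\ge1$ and $\delta\in(0,\ff12]$, let $\B_{k,\delta}$ be the class of smooth drifts
$$b(x)=-x+g(x),\qquad g(0)=0,\qquad\sup_{\R^d}\|\nn^jg\|_{\op}\le\delta\quad(1\le j\le k).$$
They satisfy $(A2)$ with $K_1=\ff32$ and $K_2=\ff12$. For $k\ge2$ they also satisfy assumption $(A1)$ of \cite{LWX} for every $\alpha\in(0,2]$. We write $\mu_b$ for the invariant measure.

\begin{thm}\label{T2}
There exists $c=c(k,\delta)>0$ with the following property. Let $d\ge1/c$ and $1\le n\le c(d/\log d)^{1/3}$. For every algorithm with $n$ evaluations there is $b\in\B_{k,\delta}$ for which the output $Y$ satisfies
$$\W_p(\L(Y),\mu_b)\ge\min\Big\{\ff18,\ \ff{c\,d^{\ff12}}{n^2(\log d)^{\ff32}}\Big\},\qquad p\ge0.$$
\end{thm}

\begin{cor}\label{C}
Let $K_1\ge\ff32$, $0<K_2\le\ff12$ and $p\in[0,1]$. Let $n(d,\vv)$ be the least $n$ for which some algorithm with $n$ evaluations achieves $\W_p(\L(Y),\mu_b)\le\vv$ for all $b$ satisfying $(A1)$. There is $c=c(K_1,K_2)$ such that, for $d\ge c$ and $d^{-1/6}\le\vv\le\ff1{10}$,
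$$c^{-1}(\log d)^{-\ff34}\le\ff{n(d,\vv)}{d^{\ff14}\vv^{-\ff12}}\le c(\log d)^{20}.$$
The same holds with $(A2)$ in place of $(A1)$, for all $p\in[0,2]$.
\end{cor}

\begin{proof}
Since $d^{1/4}\vv^{-1/2}\le d^{1/3}$, the lower bound follows from Theorem \ref{T2}. For the upper bound, apply Theorem \ref{T1} with $h=c'd^{-1/4}\vv^{1/2}(\log d)^{-14}$ and $c'$ small, noting that $d^{-1/8}\vv^{1/4}\le\vv$.
\end{proof}

We have not tried to optimize the logarithms. Taking $\vv=d^{-1/6}$ shows that a cost of the form $d^{\theta}(\log(d/\vv))^{O(1)}$, valid for all $\vv$, is impossible for $\theta<\ff13$.

The following example shows that the law at a fixed time is strictly harder to sample than the invariant measure. It adapts Bakhvalov's lower bound for numerical integration \cite{Ba}.

\medskip
\noindent\textbf{Example 3.1.} There is an absolute constant $c>0$ such that, for large $d$ and $n\le cd^{1/3}$, every algorithm with $n$ evaluations has $\W_0(\L(Y),\L(X_1^0))\ge\ff12$ for some $b$ satisfying $(A2)$ with $K_1=\ff32$ and $K_2=\ff12$.

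\begin{proof}
We may assume $n=\lfloor cd^{1/3}\rfloor$. Cut $[0,\sqrt d/2]$ into $2n$ equal intervals, and let $\psi_j$ be the tent function of slope $\ff12$ on the $j$-th one. With independent uniform signs $s_j$, put $\psi=\sum_js_j\psi_j$ and
$$b(x)=-x+(\sqrt d,\ \psi(x_1),\ 0,\dots,0).$$
Given the signs, the second coordinate of $X^0_1$ is within $2$ in $L^1(\P)$ of
$$\Sigma=\sum_js_jI_j,\qquad I_j=\int_0^1\e^{t-1}\psi_j\big(\sqrt d(1-\e^{-t})\big)\d t\ge\iota:=c_1\sqrt d\,n^{-2}.$$
So it lies in $[\Sigma-8,\Sigma+8]$ with probability at least $\ff34$. Each evaluation reveals at most one sign. Given what the algorithm has seen, at least $n$ signs are therefore still independent and uniform. By the Erd\H os--Littlewood--Offord inequality \cite{Er}, $\Sigma$ then falls in any given interval of length $\iota$ with probability at most $n^{-1/2}$. Hence the second coordinate of $Y$ lies in $[\Sigma-8,\Sigma+8]$ with probability at most $(1+16/\iota)n^{-1/2}\le\ff14$, if $c$ is small and $d$ is large. Some choice of signs does at least as badly as this average.
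\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $r=\lfloor d/4\rfloor$ and $D=2r$, and write $x=(y,z,x')\in\R^D\times\R^D\times\R^{d-2D}$. For $0<\lambda\le D$ put
$$\chi_\lambda(y):=\exp\Big\{-\ff\lambda D\sum_{i=1}^D(1-\cos y_i)\Big\},\qquad y\in\R^D.$$
This is the characteristic function of a vector $\omega$ whose coordinates are independent differences of two independent Poisson variables of mean $\lambda/(2D)$. So, for $\theta>0$, there is a smooth periodic centred Gaussian field $\phi:\R^D\to\R^D$ whose components are independent with covariance $\theta^2\chi_\lambda(y-y')$. Let $\Pi$ be an independent, uniformly distributed orthogonal projection of rank $r$ in $\R^D$. We test the algorithm on the random drift
\begin{equation}\label{hard}
b(x)=-x+\big(0,\ \Pi\{\phi(y)-\phi(0)\},\ 0\big).
\end{equation}
Put $m:=-\Pi\phi(0)$. The next three lemmas show that $b$ is admissible, and describe $z-m$ under $\mu_b$ and under the algorithm.

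\begin{lem}\label{reg}
There is $c_1=c_1(k,\delta)>0$ such that $\theta^2\le c_1/(\lambda\log D)$ implies
$\P(b\in\B_{k,\delta})\ge1-\e^{-D}.$
\end{lem}

\begin{proof}
For $|u|\le1$, the odd cumulants of $\<\omega,u\>$ vanish, and the cumulant of order $2l$ is $\ff\lambda D\sum_iu_i^{2l}\le\ff\lambda D\le1$. So $\E\<\omega,u\>^{2j}\le c(j)\lambda/D$ for $j\ge1$. Fix $1\le j\le k$ and consider the Gaussian process
$$\<u_0,\nn_{u_1}\cdots\nn_{u_j}\phi(y)\>,\qquad y\in[0,2\pi]^D,\quad|u_0|,\dots,|u_j|\le1.$$
Its supremum is $\sup\|\nn^j\phi\|_{\op}$. Its variance is $\theta^2|u_0|^2\E\prod_{i=1}^j\<\omega,u_i\>^2\le s^2$, where $s:=c(k)\theta\sqrt{\lambda/D}$. By multilinearity and the same bound for $j+1$, after increasing $c(k)$ its canonical metric is at most $s$ times the Euclidean one. For $\epsilon\le1$, the index set is covered by $(c\sqrt D/\epsilon)^{(j+2)D}$ Euclidean balls of radius $\epsilon$. Dudley's entropy bound shows that the expected supremum is at most $cs\sqrt{D\log D}$. By Gaussian concentration, the supremum exceeds its mean by $cs\sqrt D$ with probability at most $\e^{-D}/k$; see \cite{Ve} for both facts. Since $s\sqrt{D\log D}=c(k)\theta\sqrt{\lambda\log D}$, the lemma follows.
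\end{proof}

\begin{lem}\label{target}
Given $b$, let $(y,z,x')$ have law $\mu_b$. Then the law of $z-m$ given $\Pi$ is a mixture of $N(0,\ff12I_D+v_*\Pi)$ over a random $v_*\in[0,\theta^2]$ with $\E v_*\le c_2\theta^2/\lambda$. Here $c_2\ge1$ is an absolute constant.
\end{lem}

\begin{proof}
The $y$-component of \eqref{SDE} is an Ornstein--Uhlenbeck process, and the equation for $z$ is linear in $z$. So we can realize
$$z-m=\Pi\int_0^\infty\e^{-t}\phi(y_{-t})\,\d t+\ff Z{\sqrt2}.$$
Here $(y_t)_{t\in\R}$ is a stationary Ornstein--Uhlenbeck process, $Z$ has law $\gamma_D$, and $(y_t)$, $Z$, $\phi$, $\Pi$ are independent. Given $(y_t)$, the integral has law $N(0,v_*I_D)$ with
$$v_*=\theta^2\int_0^\infty\!\!\int_0^\infty\e^{-s-t}\chi_\lambda(y_{-s}-y_{-t})\,\d s\,\d t\le\theta^2.$$
The coordinates of $y_{-s}-y_{-t}$ are independent with law $N(0,1-\e^{-|t-s|})$. Since $\e^{-u}\le1-u/3$ on $[0,2]$, we get
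$$\E\chi_\lambda(y_{-s}-y_{-t})\le\Big(1-\ff{c\lambda}D(|t-s|\wedge1)\Big)^D\le\e^{-c\lambda(|t-s|\wedge1)}.$$
Integrating proves the bound on $\E v_*$.
\end{proof}

\begin{lem}\label{alg}
Run an algorithm with $n<r$ evaluations on \eqref{hard}, and let $z$ be the middle component of its output. Possibly on an enlarged probability space, there are a $\si$-field $\mathscr G$ and, measurable with respect to it, an $n$-dimensional subspace $F\subset\R^D$, a vector $w$ and a number $v\in[\theta^2/(n+1),\theta^2]$ with the following properties.
\begin{enumerate}
\item[$(1)$] Given $\mathscr G$, $\Pi$ is uniform among projections of rank $r$ whose range contains $F$.
\item[$(2)$] Given $\mathscr G$ and $\Pi$, $z-m$ has law $N(w,v\Pi)$.
\end{enumerate}
\end{lem}

\begin{proof}
Condition on the random seed, which we include in $\mathscr G$. Let $y^j$ be the first component of the $j$-th query, and put $y^0=0$. The answer to that query is equivalent to $G_j=\Pi\{\phi(y^j)-\phi(0)\}$. Given $\Pi$, the field $\Pi\phi$ is Gaussian, and its covariance is a scalar kernel times $\Pi$. Also $y^j$ is a function of $G_1,\dots,G_{j-1}$. Successive Gaussian conditioning therefore gives
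$$G_j=\sum_{i<j}\beta_{ji}G_i+s_j\zeta_j\quad(j\le n),\qquad\Pi\phi(0)=\sum_{i\le n}\beta_iG_i+\sqrt v\,\zeta_{n+1},$$
where $\zeta_1,\dots,\zeta_{n+1}$ are independent with law $N(0,\Pi)$ given $\Pi$. If $s_j=0$, we draw $\zeta_j$ afresh. The scalars $\beta_{ji},s_j$ are the regression coefficients and the residual standard deviation for one component $\phi_1$ of $\phi$. They depend only on $y^1,\dots,y^j$. Likewise $\beta_i$ and $v$ depend only on $y^1,\dots,y^n$.

By induction, the queries, the answers and the output are functions of $\zeta_1,\dots,\zeta_n$ which do not involve $\Pi$. Let $\mathscr G$ be generated by the seed and these vectors, let $F$ be their span, and put $w=z+\sum_i\beta_iG_i$. Then (2) holds. The joint law of $(\Pi,\zeta_1,\dots,\zeta_n)$ is orthogonally invariant. So the conditional law of $\Pi$ is invariant under the orthogonal maps fixing $F$ pointwise, which gives (1).

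It remains to bound the residual variance
$$v=\min_{\beta}{\rm Var}\Big(\phi_1(0)-\sum_{i=1}^n\beta_i\{\phi_1(y^i)-\phi_1(0)\}\Big)=\theta^2\min_{a_0+\dots+a_n=1}\sum_{i,j=0}^na_ia_j\chi_\lambda(y^i-y^j).$$
Clearly $v\le\theta^2$. The lower bound is Vyb\'iral's inequality \cite{Vy}, for which we include a short proof. Choose unit vectors $u_0,\dots,u_n\in\R^{n+1}$ with $\<u_i,u_j\>=\chi_{\lambda/2}(y^i-y^j)$. The matrix $A=\sum_ia_iu_iu_i^*$ has trace $1$. Since $\chi_\lambda=\chi_{\lambda/2}^2$,
\[\sum_{i,j=0}^na_ia_j\chi_\lambda(y^i-y^j)=\|A\|_{\HS}^2\ge\ff{({\rm tr}A)^2}{n+1}=\ff1{n+1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $\W_p\ge\W_1$ for $p\ge1$, it suffices to treat $p\in[0,1]$. Let $H=c_0\sqrt{D\log D}$, where $c_0$ is a large absolute constant, and let $D$ be large enough that $6\sqrt D\le H\le D$. Choose
$$\lambda=4c_2(n+1),\qquad\theta^2=\min\Big\{\ff{c_1}{\lambda\log D},\ \ff{(n+1)H}{2r}\Big\},\qquad\tau=\ff{r\theta^2}{n+1}.$$
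If the constant $c$ in the theorem is small enough, then $n<r$, $\lambda\le D$, $\theta^2\le\ff12$, and
\begin{equation}\label{tau}
144n\le\tau\le\ff H2,\qquad\ff\tau{4H}\ge\min\Big\{\ff18,\ \ff{c\,d^{\ff12}}{n^2(\log d)^{\ff32}}\Big\}.
\end{equation}

(a) \emph{The test function.} Write $\Phi(s)=(-H)\vee s\wedge H$, and define
$$T(x)=\<z-m,(2\Pi-I_D)(z-m)\>,\qquad f(x)=\Phi\big(T(x)+2(|z-m|^2-D)^+\big).$$
Since $T\ge-|z-m|^2$, we have $f=H$ where $|z-m|^2\ge3D$. Hence $[f]_1\le6\sqrt{3D}\le2H$. As also $|f|\le H$,
\begin{equation}\label{test}
|f(x)-f(\tilde x)|\le2H\,1_{\{x\ne\tilde x\}}|x-\tilde x|^p,\qquad p\in[0,1].
\end{equation}
In (b) and (c) we use the following observation. If a random variable $\tilde T$ satisfies
\begin{equation}\label{tail}
\E\tilde T^2\le c'D,\qquad\P(|\tilde T|>H/2)\le D^{-2}
\end{equation}
with $c'$ absolute, then $\E(|\tilde T|-H/2)^+\le1$ for large $D$, by the Cauchy--Schwarz inequality.

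(b) \emph{Its mean under $\mu_b$.} In Lemma \ref{target}, condition on $\Pi$ and $v_*$. Then $T=rv_*+\tilde T$, where $\tilde T$ is a sum of $D$ independent centred $\chi^2_1$ variables with coefficients in $[-1,1]$. By Bernstein's inequality, \eqref{tail} holds. The same inequality shows that $|z-m|^2$, whose mean is at most $\ff34D$, exceeds $D$ with probability exponentially small in $D$. Now
$$f\le T+(|\tilde T|-H)^++2H\,1_{\{|z-m|^2>D\}}.$$
Therefore
\begin{equation}\label{up}
\E\,\mu_b(f)\le r\,\E v_*+2\le\ff\tau4+2.
\end{equation}

(c) \emph{Its mean under the algorithm.} Condition on the $\si$-field $\mathscr G$ of Lemma \ref{alg}, and write $z-m=w+\sqrt v\,\zeta$, where $\zeta$ has law $N(0,\Pi)$ given $\Pi$.

If $|w|^2\ge16D$, then $f(Y)=H$ unless $|\zeta|>2\sqrt D$. So $\E[f(Y)|\mathscr G]\ge H-1$ in this case.

Suppose now that $|w|^2<16D$, and write $w=w_0+w_1$ with $w_0\in F$ and $w_1\perp F$. Since $\Pi w_0=w_0$ and $\Pi\zeta=\zeta$,
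$$T(Y)=|w_0|^2+\<w_1,(2\Pi-I_D)w_1\>+2\sqrt v\,\<w,\zeta\>+v|\zeta|^2.$$
By Lemma \ref{alg}(1), the second term has the law of $|w_1|^2\<U,AU\>$. Here $U$ is uniform on the unit sphere of $\R^{D-n}$, and $A$ is diagonal with $r-n$ entries $1$ and $r$ entries $-1$. Its mean is $-n|w_1|^2/(D-n)\ge-32n$. Thus
$$\E[T(Y)|\mathscr G]\ge vr-32n\ge\tau-32n.$$
The centred variable $\tilde T=T(Y)-\E[T(Y)|\mathscr G]$ satisfies \eqref{tail} conditionally on $\mathscr G$. Indeed, the second term above is a $32D$-Lipschitz function of $U$, so concentration on the sphere applies to it \cite{Ve}. Given $\Pi$, the third is centred Gaussian with variance at most $32D$. The fourth is $v\le\ff12$ times a $\chi_r^2$ variable. Since $\Phi$ is nondecreasing and $0\le\tau-32n\le H/2$,
$$\E[f(Y)|\mathscr G]\ge\E\big[\Phi(\tau-32n+\tilde T)\,\big|\,\mathscr G\big]\ge\tau-32n-1.$$
Combining the two cases,
\begin{equation}\label{low}
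\E f(Y)\ge\tau-32n-1.
\end{equation}

(d) \emph{Conclusion.} By \eqref{up} and \eqref{low}, the quantity $\E[f(Y)|\phi,\Pi]-\mu_b(f)$ has mean at least $\ff34\tau-32n-3$. It is at most $2H$, so by Lemma \ref{reg} the event $\{b\notin\B_{k,\delta}\}$ contributes at most $2H\e^{-D}<1$ to this mean. Hence some realization of $(\phi,\Pi)$ has $b\in\B_{k,\delta}$ and
$$\L(Y)(f)-\mu_b(f)\ge\ff34\tau-32n-4\ge\ff\tau2.$$
For this drift, \eqref{test} gives $\W_p(\L(Y),\mu_b)\ge\tau/(4H)$ for all $p\in[0,1]$. By \eqref{tau}, the proof is complete.
\end{proof}

\end{document}
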